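\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Isogenous fibers of bounded height over all number fields at once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a one-dimensional family of degree $d$ of pairs of elliptic curves that are not generically isogenous. When the base is a rational curve over a number field $K$, Fu proved that $O_K(d^4(\log B)^6)$ of the $K$-rational fibers of height at most $B$ are isogenous pairs. We remove both the number field and the rationality of the base: there are $O_\eps(dB^{2/3+\eps})$ such fibers over all of $\Qb$, and this uniform bound is optimal up to $\eps$. In Fu's original setting we lower the bound to $O_K(d^2(\log B)^{3/2})$. The proofs use the determinant method on congruence covers, together with a congruence between Eisenstein series that holds at the primes dividing the level.
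\end{abstract}
\maketitle

\section{Introduction}

A property of the generic fiber of a family of varieties tends to persist on most special fibers, and one would like to count the fibers on which it fails. Hilbert's irreducibility theorem is the classical instance. Ellenberg, Elsholtz, Hall and Kowalski \cite{EEHK} showed by a sieve that certain pencils of hyperelliptic Jacobians have at most a power of $\log B$ non-simple fibers of height at most $B$. Fu \cite{Fu23,Fu24} obtained bounds of the same shape by applying the determinant method to congruence covers of the base. All these results concern a fixed number field.

In this paper we study pairs of elliptic curves. Identify $X(1)^2$ with $\P^1\times\P^1$ by the invariants $j,j'$, and let $H(P)=H(j)H(j')$ be the absolute height of $P=(j,j')$. Let $\Sigma(B)$ be the set of $P\in\Qb^2$ with $H(P)\le B$ whose two elliptic curves are isogenous, and write $N(P)$ for the least degree of an isogeny between them. An irreducible curve $C\subset X(1)^2$ of bidegree $(d_1,d_2)$ has \emph{degree} $d=d_1+d_2$. It is \emph{modular} if it is the image of some $X_0(N)$. Put
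\[Z(C;B)=C\cap\Sigma(B).\]

Fu considers a family $(E_t,E'_t)$ over $\P^1_K$ whose geometric generic fibers are not isogenous. Let $\iota\colon\P^1\to X(1)^2$ be the associated map, let $d=\deg\iota^*\cO(1,1)$, and let $H(\iota)$ be the height of its coefficients. Among the $t\in\P^1(K)$ with $E_t$ and $E'_t$ isogenous over $\Qb$, let $S(B)$ consist of those with $H(t)\le B$, and $S'(B)$ of those with $H(\iota(t))\le B$. The main results of \cite{Fu23} are
\begin{equation}\label{fu}
|S(B)|\lesssim_{K,\eps} d^{4+\eps}(\log H(\iota)+\log B)^6,\qquad |S'(B)|\lesssim_K d^4(\log B)^6 .
\end{equation}
Here and below, the constant implied by $\lesssim$ depends only on its subscripts. Fu also asks, for curves in GSpin Shimura varieties, whether the count stays finite when $K$ is replaced by $\Qb$, and whether it can then be bounded in terms of $B$. For $X(1)^2$ we determine the best uniform bound.

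\begin{thm}\label{main}
Let $\eps>0$. For every irreducible non-modular curve $C\subset X(1)^2$ over $\Qb$ of degree $d$, and every $B\ge3$,
\[|Z(C;B)|\lesssim_\eps d\,B^{2/3+\eps}.\]
Conversely, for every sufficiently large $B$ there are such curves, of arbitrarily large degree $d$, with $|Z(C;B)|\ge d\,B^{2/3-\eps}$.
\end{thm}

The constant does not depend on the genus, the height or the field of definition of $C$, and the degrees of the points are unrestricted. The theorem comes from a description of the whole set $\Sigma(B)$.

\begin{thm}\label{structure}
Let $\eps>0$.
\begin{enumerate}
\item[(a)] For $B$ large in terms of $\eps$, all but $O_\eps(B^{3/4+\eps})$ points $P\in\Sigma(B)$ satisfy $N(P)\le B^{1/3+\eps}$.
\item[(b)] For every prime $N$ that is large in terms of $\eps$, the curve $Y_0(N)$ has infinitely many algebraic points with $H\le N^{3+\eps}$.
\end{enumerate}
\end{thm}

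For rational families the method gives more, and it improves every exponent in \eqref{fu}.

\begin{thm}\label{rational}
Let $B\ge3$.
\begin{enumerate}
\item[(a)] If $C$ is a non-modular rational curve of degree $d$, then $|Z(C;B)|\lesssim d^2B^{1/2}\log B$.
\item[(b)] In the setting of \eqref{fu},
\[|S'(B)|\lesssim_K\min\{d^2(\log B)^{3/2},\ d(\log B)^3\},\qquad |S(B)|\lesssim_K d^{7/2}(\log H(\iota)+\log B)^{3/2}.\]
\end{enumerate}
\end{thm}

The extremal curves in Theorem \ref{main} have large degree and vary with $B$. We do not determine the growth for one fixed rational curve. Part (a) bounds its exponent by $1/2$, while a vertical line through a non-CM value of $j$ carries at least $B^{1/3-o(1)}$ points.

\subsection*{Relations with isogeny estimates}
The isogeny theorem of Gaudron and R\'emond \cite{GRa}, combined with B\'ezout's theorem, already gives $|S'(B)|\lesssim_K d(\log B)^4$. Theorem \ref{rational}(b) improves on this too. Over a fixed field the expected truth is $O_K(d)$, which we do not prove. For $K=\Q$ it follows from Mazur's theorem \cite{Maz}. In general it follows from the Bombieri--Lang conjecture by Turcas \cite[Corollary 1.6]{Tur}, who reports an announcement of that conjecture by Alp\"oge, so far without proofs. All these bounds depend on the field or on its degree, so they do not bound $Z(C;B)$.

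Over $\Qb$, Szpiro and Ullmo \cite{SU} described the growth of heights in a single non-CM isogeny class, which is the case of a fixed vertical line. Habegger \cite{Hab} showed that the isogenous points on a curve need not have bounded height. Cohen's asymptotic for the height of the modular polynomial \cite{Coh} gives $6\log N$ as the mean of $\log H$ on a typical hyperplane section of $X_0(N)$. By Theorem \ref{structure}, the essential minimum for prime $N$ is asymptotically half of this.

\subsection*{The method}
From \cite{Fu23} we take the idea of lifting isogenous pairs to covers of level $m$ and optimizing $m$. The determinant method of Bombieri--Pila, Heath-Brown and Salberger \cite{BP,HB,Sal} normally gains from the fact that rational points occupy few residue classes. This gain disappears over $\Qb$. We use instead the primes dividing $m$, where the lifted points satisfy a congruence whatever their degree. This congruence is an explicit form of the functoriality of the Hodge--Tate map, in the spirit of Coleman \cite{Col}.

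For Theorem \ref{structure}(a) we compare the resulting auxiliary curves along a chain of composite levels. This step is modeled on the descent of Amoroso and David \cite{AD}. For Theorem \ref{structure}(b) we apply Zhang's inequality to a modified Petersson metric.

\medskip
\noindent\textbf{Organization of the paper.} In \S2 we fix notation and state the results that we quote. In \S3 we lift isogenous pairs and prove the congruence. In \S4 we construct auxiliary functions. In \S5 we study the components of the lifted curves. The three theorems are proved in \S6.

\section{Preliminaries}

\noindent 2.1. \textbf{Heights and curves.}
The letter $v$ denotes a place of a number field $K'$ containing all the data at hand. The absolute value $|\cdot|_v$ extends a standard one on $\Q$, and $n_v=[K'_v:\Q_v]/[K':\Q]$. We write $h_F$ for the stable Faltings height. An isogeny of degree $N$ changes $h_F$ by at most $\frac12\log N$. For $\tau$ in the standard fundamental domain,
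\begin{equation}\label{fd}
|\Delta(\tau)|^{-1}\asymp\max(1,|j(\tau)|),\qquad 1\lesssim\im\tau\lesssim\log(2+|j(\tau)|).
\end{equation}

The modular polynomial $\Phi_N$ has degree $\psi(N)=N\prod_{p\mid N}(1+1/p)$ in each variable. By B\'ezout's theorem, a non-modular curve of degree $d$ therefore has $O(dT^2)$ points with $N(P)\le T$.

A \emph{line} is a horizontal or vertical line in $X(1)^2$. It is a \emph{branch line} if its constant coordinate is $0$, $1728$ or $\infty$. A point is \emph{unramified} if it lies on no branch line.

\medskip
\noindent 2.2. \textbf{Modular functions.}
For $m\ge3$, the curve $X(m)$ over $\Q(\zeta_m)$ classifies elliptic curves with a basis of the $m$-torsion of prescribed Weil pairing. It is a Galois cover of $X(1)$ with group $G=SL_2(\Z/m\Z)/\{\pm1\}$. We write $r=|G|$. Let $W_k$ be the space of functions $f/\Delta^k$, where $f$ is a modular form of weight $12k$ on $\Gamma(m)$ with algebraic coefficients.

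Let $\pi\colon X(m)^2\to X(1)^2$ be the projection, and put
\[L=\pi^*\cO(1,1),\qquad V_k=W_k\otimes W_k=H^0(X(m)^2,L^k).\]
Then $L\cdot L=2r^2$. For $f\in V_k$ we set
\[\|f\|_v=|f|_v\big/\big(\max(1,|j|_v)\max(1,|j'|_v)\big)^k,\]
and similarly on $W_k$. This norm is also defined at the cusps.

We use the following standard consequence of the theory of the Tate curve.
\begin{enumerate}
\item[(Q)] Take finitely many modular functions that are regular away from the cusps and whose expansions at every cusp have algebraic integer coefficients. Let $v$ be finite. At a point with $|j|_v\le1$ their values are $v$-integral. At a point with $|j|_v>1$ their values are obtained from their expansions at one cusp, by a substitution with $|q|_v=|j|_v^{-1}$.
\end{enumerate}

Let $\zeta$ and $\eta$ be the Weierstrass zeta and quasi-period functions of $\Z\tau+\Z$. For $u=(a,b)\in(\Z/m\Z)^2\smallsetminus\{0\}$, with $0\le a<m$ and $x=\zeta_m^bq^{a/m}$, put
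\begin{equation}\label{eis}
\begin{split}
e_u&=\frac1{\pi i}\Big(m\,\zeta\Big(\frac{a\tau+b}m\Big)-\eta(a\tau+b)\Big)\\
&=2a+m\,\frac{x+1}{x-1}-2m\sum_{s\ge1}\Big(\frac{q^sx}{1-q^sx}-\frac{q^s/x}{1-q^s/x}\Big).
\end{split}
\end{equation}
Put $e_0=0$. These are the Eisenstein series of weight one on $\Gamma(m)$. They satisfy $e_u|\gamma=e_{u\gamma}$ for $\gamma\in SL_2(\Z)$, and their coefficients are algebraic integers. If $m=\ell$ is prime, then
\begin{equation}\label{cong}
e_{(a,b)}\equiv2a\pmod\varpi,\qquad\text{where }\varpi=\ell/(1-\zeta_\ell).
\end{equation}

\begin{thm}[{\cite[Theorem 5.1]{KM}}]\label{KM}
For $m\ge3$, every modular form of weight at least $2$ on $\Gamma(m)$ is a polynomial in the $e_u$.
\end{thm}

\noindent 2.3. \textbf{Isogenies and small points.}

\begin{thm}[{\cite[Th\'eor\`eme 1.4]{GRa}, \cite[Th\'eor\`eme 1.4]{GRb}}]\label{GR}
Let $K$ be a number field of degree $d_K$.
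\begin{enumerate}
\item[(a)] Geometrically isogenous elliptic curves $E,E'$ over $K$ are linked by an isogeny of degree at most $10^{13}d_K^2\max(h_F(E),\log d_K,1)^2$.
\item[(b)] If $A,A'$ are $K$-isogenous abelian surfaces, there is an isogeny $A'\to A$ of degree at most $(2d_K\max(h_F(A),1))^{c}$, with $c$ absolute.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1]{BT}}]\label{BT}
For all primes $\ell$ above an absolute constant, two non-isotrivial elliptic curves over a complex curve of gonality at most $2$ are isogenous if their $\ell$-torsion local systems are isomorphic.
\end{thm}

\begin{thm}[{\cite[Theorem 1.10]{Zha}}]\label{Zhang}
Let $\overline{\mathcal L}$ be an ample line bundle with a continuous semipositive adelic metric on a projective curve over $\Q$. Let $\mu_1$ be the essential minimum of its height on algebraic points, and $\mu_2$ the infimum. Then $\mu_1+\mu_2\le\overline{\mathcal L}^2/\deg\mathcal L$.
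\end{thm}

\section{Galois Coverings and the Lifting of Isogenies}

In this section $m$ is a product of distinct primes $\ell\ge17$. We construct a function that is $\ell$-adically small at the lifts of isogenous pairs (Lemma \ref{small}) and large on average over every fiber of $\pi$ (Lemma \ref{large}).

Fix a non-square $\nu_\ell\in\F_\ell$ for each $\ell$. A \emph{type} is a tuple $\kappa=(\kappa_\ell)_{\ell\mid m}$ with $\kappa_\ell\in\{0,1,\nu_\ell\}$. The type of an isogenous pair $P$ is defined by $N(P)\in\kappa_\ell(\F_\ell^\times)^2$.

\begin{defn}
A point $(E,u_1,u_2;E',u_1',u_2')$ of $X(m)^2$ is \emph{$\kappa$-good} if there is an isogeny $E\to E'$ whose matrix in these bases is congruent, modulo each $\ell\mid m$, to a nonzero multiple of $\diag(1,\kappa_\ell)$. Let $G_\kappa\subset G^2$ be the group of changes of bases that preserve these matrices up to scalars.
\end{defn}

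The set of $\kappa$-good points is stable under $G_\kappa$ and under $\operatorname{Gal}(\Qb/\Q(\zeta_m))$. The orbit of $\diag(1,\kappa_\ell)$ in $\P^3(\F_\ell)$ has $\ell(\ell^2-1)/2$ or $(\ell+1)^2$ elements. Hence
\begin{equation}\label{index}
|G_\kappa|\ge r^2/m^3 .
\end{equation}
The group $G_\kappa$ acts freely above unramified points. For prime $m$, the quotients $X(m)^2/G_\kappa$ are the diagonal and parabolic quotient surfaces considered in \cite{Fu23}.

\begin{lem}
Every isogenous pair of type $\kappa$ has a $\kappa$-good lift.
\end{lem}
\begin{proof}
We may treat each $\ell$ separately. A minimal isogeny $\phi$ is nonzero on the $\ell$-torsion, where it has determinant $\lambda^2\kappa_\ell$ for some $\lambda\ne0$. Choose $u_1\notin\ker\phi$ and put $u_1'=\phi u_1/\lambda$. If $\kappa_\ell\ne0$, complete $u_1$ to a symplectic basis and put $u_2'=\phi u_2/(\lambda\kappa_\ell)$. If $\kappa_\ell=0$, complete both vectors to symplectic bases with $u_2\in\ker\phi$.
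\end{proof}

For $\ell\mid m$, take the series \eqref{eis} of level $\ell$ on the two factors and define
\[\theta_\ell=\frac{\big(\kappa_\ell\,e_{(1,0)}e'_{(0,1)}-e_{(0,1)}e'_{(1,0)}\big)^{12}}{\varpi^{12}\Delta\Delta'}\in V_1,\]
where $\kappa_\ell$ is lifted to an integer.

\begin{lem}\label{small}
If $Q$ is $\kappa$-good and $v\mid\ell$, then $\|\theta_\ell(Q)\|_v\le1$.
\end{lem}
\begin{proof}
The isogeny at $Q$ deforms along a modular curve through $Q$, and we restrict $\theta_\ell$ to that curve. Near any cusp the two lattices can be written as $\Z\tau+\Z$ and $\Z\tau'+\Z$, where $\tau'=(A\tau+A')/D$ and the isogeny is $z\mapsto Az$.

Let $a(u)$ denote the coefficient of $\tau$, or of $\tau'$, in $u$. Then $a(\phi u)=Da(u)$. Since $\phi u_1=\lambda u_1'$ and $\phi u_2=\lambda\kappa_\ell u_2'$ with $\lambda\neq0$, we get
\[\kappa_\ell\,a(u_1)a(u_2')-a(u_2)a(u_1')=0\quad\text{in }\F_\ell.\]
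By \eqref{cong}, the expansion of $\theta_\ell$ is $(qq')^{-1}$ times an integral power series. Now apply (Q) to $\theta_\ell$ and $j'$.
\end{proof}

The main step of the next lemma is an elementary case of Fargues's bound for the cokernel of the Hodge--Tate map \cite{Far}.

\begin{lem}\label{large}
For every $Q\in X(m)^2(\Qb)$ and $v\mid\ell$,
\[\frac1{r^2}\sum_{g\in G^2}\log\max(1,\|\theta_\ell(gQ)\|_v)\ge12\log\ell-O(1).\]
\end{lem}
\begin{proof}
We may take $m=\ell$, and we drop $v$ from the notation. At the first coordinate of $Q$, put $z(u)=e_u/\Delta^{1/12}$ if $|j|\le1$, and $z(u)=e_u/(j\Delta)^{1/12}$ otherwise. By \eqref{cong} and (Q), applied to twelfth powers, $z$ is integral and is additive modulo $\varpi$. We claim that
\begin{equation}\label{rho}
\rho:=\max_u|z(u)|\ge\ell^{-1/(\ell-1)}.
\end{equation}
If $|j|>1$, then $\rho=1$ by \eqref{cong}.

Otherwise take a short Weierstrass model with coordinates $x,y$ and good reduction, and use the Gauss norm on its function field. The $\ell$-division polynomial is integral, of degree $(\ell^2-1)/2$, with leading coefficient $\ell$. So some point $T$ of order $\ell$ satisfies
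\[\mu:=\max(1,|x_T|)^{1/2}\le\ell^{1/(\ell^2-1)}.\]
Let $f=x^{(\ell-3)/2}y+\cdots$ have divisor $\ell(T)-\ell(O)$. From $f(x,y)f(x,-y)=-(x-x_T)^\ell$ we get $|f|=\mu^\ell$.

Write $f=f_0+\gamma g$, where $f_0,\gamma$ are constants, $g$ has no constant term and $|g|=1$. Then $|\gamma|\ge1$. The reduction of $g$ is nonconstant and has a single pole, of order at most $\ell$. It is not an $\ell$-th power, because an elliptic curve has no function of degree one. Its differential is therefore nonzero, and $|df/(f\omega)|\ge\mu^{-\ell}$ for $\omega=dx/2y$.

Expressing $f$ by the Weierstrass $\sigma$-function and using the addition formula for $\zeta$ gives
\[\frac{df}{f\omega}=\ell\,\frac{y+y_T}{x-x_T}-c\,z(u),\]
where $u$ corresponds to $T$ and $|c|=1$. The first term on the right has norm at most $\mu/\ell<\mu^{-\ell}$. Hence $|z(u)|\ge\mu^{-\ell}$, which proves \eqref{rho}.

Since $\rho>|\varpi|$, dividing $z$ by one of its largest values and reducing gives a nonzero linear map $\bar z\colon\F_\ell^2\to\overline\F_\ell$. Define $\rho'$ and $\bar z'$ likewise at the second coordinate. At the translate of $Q$ given by bases $(u_1,u_2)$ and $(u_1',u_2')$ we have
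\[\|\theta_\ell\|=(\rho\rho'/|\varpi|)^{12}\ge\ell^{12-36/(\ell-1)},\]
unless $\kappa_\ell\bar z(u_1)\bar z'(u_2')=\bar z(u_2)\bar z'(u_1')$. This equation either forces $\bar z(u_2)=0$ or prescribes the point $(\bar z'(u_1'):\bar z'(u_2'))$. Every orbit of $G$ on $\P^1(\overline\F_\ell)$ has at least $\ell+1$ elements. So the equation holds for a proportion at most $2/(\ell+1)$ of the translates.
\end{proof}

\section{Determinants and Auxiliary Functions}

\subsection{A basis of small functions}

\begin{lem}\label{basis}
For $m\ge3$ there are $b_i\in W_{w_i}$, for $1\le i\le r$, defined over $\Q(\zeta_m)$ and with $0\le w_i\le2$, such that for every $k$ the functions $j^ab_i$ with $a+w_i\le k$ form a basis of $W_k$. Moreover $\|b_i\|_v\le1$ for finite $v$, and $\|b_i\|_v\le m^{O(1)}$ for infinite $v$.
\end{lem}
\begin{proof}
The bundle $j_*\cO_{X(m)}$ on $\P^1$ splits as $\bigoplus\cO(-w_i)$. The degree $r$ of $j$ exceeds the canonical degree of $X(m)$, so $H^1(j^*\cO(1))=0$ and $w_i\le2$. Thus $\bigoplus_kW_k$ is a free graded module over the homogeneous coordinate ring of $\P^1$, and a basis can be selected from any homogeneous generating set. By Theorem \ref{KM}, we may take $b_i$ to be a product of $12w_i$ series $e_u$ divided by $\Delta^{w_i}$.

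The bound at finite places follows from (Q). On the fundamental domain, \eqref{eis} gives $|e_u|\lesssim m^2$. The functions $e_u^{12}/\Delta$ are permuted by $G$ and by Galois conjugation, so \eqref{fd} gives the bound at infinite places.
\end{proof}

Let $X$ be either $X(1)^2$, in which case we put $n=d=2$, or an irreducible curve $F=0$ of degree $d$, in which case we put $n=1$. Let $R_k$ be $V_k$ in the first case, and its quotient by the multiples of $F$ in the second. Let $M=\dim R_k$, so that $M\le(k+1)^2r^2$. Choose a basis $f_1,\dots,f_M$ of $R_k$ among the \emph{monomials} $j^aj'^{a'}b_ib'_{i'}$.

Consider a set of points above $X\cap\Sigma(B)$ on which no nonzero element of $R_k$ vanishes. It contains points $Q_1,\dots,Q_M$ with
\[\delta=\det(f_s(Q_t))\ne0.\]
Define $\|\delta\|_v$ by normalizing each column as in the definition of $\|f\|_v$. Then $\|\delta\|_v\le1$ at finite places and $\|\delta\|_v\le(Mm^{O(1)})^M$ at infinite places. For any set $\mathcal V$ of finite places, the product formula gives
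\begin{equation}\label{product}
-\sum_{v\in\mathcal V}n_v\log\|\delta\|_v\le M\big(k\log B+O(\log km)\big).
\end{equation}

\subsection{Algebraic points}

\begin{prop}\label{aux}
For each $w\ge1$ there is a constant $c(w)\ge17$ with the following property. Let $m\ge c(w)B^{(n+1)/12}$ be a product of $w$ distinct primes, each at least $17$. Let $k=(d+3)\lceil\log m\rceil$, and let $\kappa$ be a type. Then some nonzero $s\in R_k$ vanishes at all $\kappa$-good points above $X\cap\Sigma(B)$.
\end{prop}
\begin{proof}
Suppose not, and form $\delta$ as above. We show that for $v\mid\ell\mid m$,
\begin{equation}\label{gain}
-\log\|\delta\|_v\ge Mk\Big(\frac{12}{n+1}\log\ell-O(1)\Big).
\end{equation}
With \eqref{product} this gives $\frac{12}{n+1}\log m\le\log B+O(w)$, which is a contradiction if $c(w)$ is large.

Let $\cO_v$ be the valuation ring at $v$ of a sufficiently large number field, and let $\Lambda_k\subset R_k$ be the $\cO_v$-span of the monomials. Suppose that $M$ elements of $R_k$ have norm at most $1$ at all $\kappa$-good points, and have determinant $\gamma$ with respect to a basis of $\Lambda_k$. Then $\|\delta\|_v\le|\gamma|_v^{-1}$. So it suffices to find such elements with $|\gamma|_v$ large.

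Let $Z\subset X(1)^2$ be a finite subscheme of length $z$, and let $y$ be a form of bidegree $(1,1)$ over $\cO_v$ with $\|y\|_v=1$ on $Z$. Put $\tilde y=\theta_\ell+\xi y$, where $\xi\in\cO_v$ has general reduction. Then $\|\tilde y\|_v\le1$ at good points by Lemma \ref{small}, and $\|\tilde y\|_v=\max(1,\|\theta_\ell\|_v)$ on $\pi^{-1}Z$. Let $\gamma_0$ be the determinant of multiplication by $\tilde y/y$ on the functions on the scheme $\pi^{-1}Z$. By Lemma \ref{large},
\begin{equation}\label{gamma}
\log|\gamma_0|_v\ge zr^2(12\log\ell-O(1)).
\end{equation}

\textbf{Case 1: $X$ is the surface.} Take $Z=\{(\infty,\infty)\}$ and $y=jj'$. Give the monomial $j^aj'^{a'}b_ib'_{i'}$ the bidegree $(t,t')=(a+w_i,a'+w_{i'})$. For $2\le t,t'\le k$ there are $r^2$ monomials of bidegree $(t,t')$. They form a basis of $(W_t/W_{t-1})\otimes(W_{t'}/W_{t'-1})$, which is the space of sections of $\cO(t,t')$ on $\pi^{-1}Z$.

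Each of them contains the factor $y^{\min(t,t')-2}$. Replace this factor by the same power of $\tilde y$. The change of basis is block triangular, and the diagonal block at $(t,t')$ has determinant $\gamma_0^{\min(t,t')-2}$. These exponents add up to $k^3/3-O(k^2)$. As $M\le(k+1)^2r^2$ and $k\ge\log\ell$, we obtain \eqref{gain} from \eqref{gamma}.

\textbf{Case 2: $X$ is a curve.} Scale $F$ to be primitive over $\cO_v$, and let $\mathcal C$ be the flat model that it defines. Choose forms $x,y$ of bidegree $(1,1)$ over $\cO_v$ with general reduction. Then $\mathcal Z=\mathcal C\cap\{x=0\}$ is finite flat of degree $d$, and $y$ is invertible on it. Let $Z$ be its generic fiber.

For $t,t'\ge d$, the cohomology of $\P^1\times\P^1$ shows that $H^1(\mathcal C,\cO(t,t'))=0$ and that $H^0(\mathcal C,\cO(t,t'))$ consists of the forms modulo $F$. Hence
\[\Lambda_a=\bigoplus_{i,i'}H^0(\mathcal C,\cO(a-w_i,a-w_{i'}))\,b_ib'_{i'}\qquad(a\ge d+2).\]
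For $a\ge k_0:=d+3$, the quotient $\Lambda_a/x\Lambda_{a-1}$ is the corresponding sum over $\mathcal Z$. It is free of rank $dr^2$, and multiplication by $y$ maps it isomorphically to the next quotient.

Let $\beta$ run over elements of $\Lambda_{k_0}$ lifting a basis of $\Lambda_{k_0}/x\Lambda_{k_0-1}$. A basis of $x^{k-k_0}\Lambda_{k_0}$, together with the elements $x^{k-k_0-i}y^i\beta$ for $1\le i\le k-k_0$, is then a basis of $\Lambda_k$. Replace $y^i$ by $\tilde y^i$. The change is block triangular for the filtration by powers of $x$, and its determinant is $\gamma_0^{1+2+\dots+(k-k_0)}$. As $M\le(kd+1)r^2$ and $k_0/k\le1/\log\ell$, we again obtain \eqref{gain}.
\end{proof}

\begin{cor}\label{norm}
There is an absolute constant $c_0\ge1$ with the following property. In Proposition \ref{aux} with $n=2$ and $m\le B$, one can choose $s$ so that every component $C$ of $\pi(\dv s)$ is \emph{controlled}. By this we mean that the degree of $C$, the degree of its field of definition, and the logarithmic height of its equation are all at most $B^{c_0}$.
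\end{cor}
\begin{proof}
The system of linear conditions on $s$ is Galois stable over $\Q(\zeta_m)$, and each condition has logarithmic height $B^{O(1)}$. So the reduced echelon form gives a solution over $\Q(\zeta_m)$. Its coordinates are ratios of minors, and it has logarithmic height $B^{O(1)}$. The norm $\prod_{g\in G^2}s\circ g$ is a polynomial in $j,j'$ over $\Q(\zeta_m)$. Its degree is $B^{O(1)}$, and by Lemma \ref{basis} and Cauchy's inequality so is its logarithmic height. Gelfond's inequality gives the same bound for its factors.
\end{proof}

\subsection{Points on modular curves}

\begin{prop}\label{modular}
Let $B$ be large in terms of $\eps$, and let $N\ge B^{1/3+\eps}$. Then $Y_0(N)$ has $O(\psi(N)\log N)$ algebraic points with $H\le B$.
\end{prop}
\begin{proof}
We work on $X(N)$ with the functions
\[j'=j(N\tau),\qquad U=\Delta(N\tau)/\Delta(\tau),\qquad\theta=j'U\in W_1.\]
If $\gamma\in SL_2(\Z)$ has lower left entry $c$, then $j'\circ\gamma=j(\tau')$ and $U\circ\gamma=D^{-12}\Delta(\tau')/\Delta(\tau)$. Here $\tau'=(A\tau+A')/D$ with $A=\gcd(c,N)$ and $AD=N$. So $\theta/j$ takes the value $D^{-12}$ at the corresponding cusp. A prime power $p^i\mid N$ divides $A$ for a proportion at most $p^{-i}$ of the elements of $G$. Hence the mean of $\log D$ over $G$ is $\log N-O(\log\log N)$.

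At a non-cuspidal point, put $\alpha_v=\max(1,|j|_v)$ and $\beta_v=|U|_v\max(1,|j'|_v)$. Then $\sum n_v\log(\alpha_v\beta_v)=\log H$. At finite places, (Q) applied to $1/U$ and $j'$ gives $\alpha_v\le\beta_v$. At infinite places we use \eqref{fd}, the invariance of $|\Delta(\tau')|(\im\tau')^6$, and $\im\tau'=N\im\tau/D^2$. These give
\[\alpha_v\lesssim N^6\log^6(2+|j|_v)\,\beta_v.\]

Let $k=\lceil\log N\rceil$ and $M=\dim W_{2k}\le(2k+1)r$. Suppose that no nonzero element of $W_{2k}$ vanishes at all points with $H\le B$. Let $\delta\ne0$ be the determinant of the basis $j^ab_i$ at $M$ such points.

In each basis element with $t=a+w_i\ge2$, replace $\min(t-2,k)$ factors $j$ by $\theta$. The new functions are bounded by $(\alpha_v\beta_v)^k$ at every finite place. The change of basis is block triangular, with determinant $1/I$, where $I$ is the integer $\prod_{\gamma\in G}D^{12\sum_t\min(t-2,k)}$. Since $\sum_t\min(t-2,k)=\frac32k^2-O(k)$, we have
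\[\log I\ge Mk(9\log N-O(\log\log N)).\]
Estimate $\delta$ with the new basis at finite places and with the old basis at infinite places. The product formula and the concavity of the logarithm give
\[9\log N\le\log B+6\log N+O(\log\log BN),\]
contrary to the hypothesis.

So a nonzero element of $W_{2k}$ vanishes at all the points in question. It has at most $2kr$ zeros, and each point of $Y_0(N)$ has at least $r/(3\psi(N))$ preimages on $X(N)$.
\end{proof}

\subsection{Points over a number field}
Here we return to the notation of \S4.1 and use auxiliary primes, as in \cite{HB,Sal}.

\begin{prop}\label{auxK}
For each number field $K$ there is a constant $c_K\ge17$ with the following property. Let $m=\ell\ge c_K(\log B)^{n/2}$ be prime, let $k=2d+6$, and let $\kappa$ be a type. Then some nonzero element of $R_k$ vanishes at all $\kappa$-good points above the non-CM points of $X\cap\Sigma(B)\cap K^2$.
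\end{prop}
\begin{proof}
Suppose not, and form $\delta$. The bases described in Proposition \ref{aux} show that $M\gtrsim dk^n\ell^6$.

Let $T=c'_K\log B$. Let $\mathcal V$ be the set of places above the primes $p\in(T,2T]$, $p\ne\ell$, that split completely in $K$. Give $v\in\mathcal V$ the weight $n_v\log p$. For large $c_K'$ the total weight is $\asymp_KT$, by Chebotarev's theorem. Call $Q_t$ \emph{regular} at $v$ if $j,j-1728,j',j'-1728$ are units there. The places where a given $Q_t$ is not regular have total weight $O(\log B)$. So if $c'_K$ is large, the number $M_v$ of regular points has weighted mean at least $M/2$. We then take $c_K$ so large that $\ell^2>8T$.

Fix $v\in\mathcal V$. We first count the reductions of the regular points. Use a fixed elliptic curve with invariant $j$ over $\Z[1/6,j,1/(j(j-1728))]$. Over this base, with $\ell$ inverted, the level cover is finite \'etale. The reduction of a regular $Q_t$ consists of a point of $\F_p^2$ together with bases of the $\ell$-torsion of the two reduced curves.

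The Frobenius elements $\mathrm{Fr},\mathrm{Fr}'$ are not scalar modulo $\ell$, since their discriminants are nonzero and of absolute value at most $4p<\ell^2$. As the curves have no complex multiplication, the isogeny satisfies $\mathrm{Fr}'\phi=\pm\phi\,\mathrm{Fr}$ on the $\ell$-torsion. For each sign the solutions form a space of dimension at most $2$, because $\mathrm{Fr}$ has a cyclic vector.

Up to scalars there are thus $O(\ell)$ invertible solutions, each arising from $O(\ell^3)$ pairs of bases. There are at most four of rank one, since the kernel and image must be eigenlines, and each arises from $O(\ell^4)$ pairs. So $O(\ell^4)$ reductions occur above each point of $\F_p^2$.

Let $M_c$ be the number of regular points with reduction $c$. Let $\mu_c$ be the multiplicity of the reduction of $X$ at the point below $c$, so $\mu_c=1$ if $n=2$. The multiplicities of a nonzero polynomial of degree at most $d$ at the points of $\F_p^2$ add up to at most $dp$. Hence $\sum_c\mu_c\lesssim dp^n\ell^4$.

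On the residue class $c$, the $f_s$ are integral power series in two local coordinates that are divisible by $p$ at our points. When $n=1$, make a linear change of coordinates and apply Weierstrass division by $F$. This lowers the degree in the second coordinate below $\mu_c$. In both cases, the $t$-th remaining power product, in order of degree, has degree at least $(t/\mu_c)^{1/n}-1$. Laplace expansion and H\"older's inequality give
\[\operatorname{ord}_p\delta\ge\sum_c\Big(\tfrac12M_c^{1+1/n}\mu_c^{-1/n}-M_c\Big)\ge\tfrac12M_v^{1+1/n}\Big(\sum_c\mu_c\Big)^{-1/n}-M.\]
Sum over $\mathcal V$ and use convexity. The left side of \eqref{product} is then at least $c''_KMk\ell^{2/n}-O(MT)$, with $c_K''>0$. Thus $\ell^{2/n}\lesssim_K\log B+\log\ell$, which is false for large $c_K$.
\end{proof}

\section{Components of the Lifted Curves}

In this section $C$ is an irreducible non-modular curve of degree $d$. Until the last statement, $C$ is not a branch line, so that $\pi^{-1}C$ is reduced.

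\begin{defn}
A prime $\ell\ge17$ is \emph{suitable} for $P\in Z(C;B)$ in either of two cases: $C$ is not a line and its geometric monodromy group at level $\ell$ is $PSL_2(\F_\ell)^2$; or $C$ is a line and $\ell\nmid N(P)$.
\end{defn}

\begin{lem}\label{zeros}
Suppose that all primes dividing the squarefree integer $m$ are suitable for some point of type $\kappa$. Then $G_\kappa$ permutes the components of $\pi^{-1}C$ transitively. If moreover $s\in V_k$ is not identically zero on $\pi^{-1}C$, then at most $kdm^3$ unramified points of $C$ of type $\kappa$ have all their $\kappa$-good lifts in $\dv s$.
\end{lem}
\begin{proof}
Suppose that $C$ is not a line. The simple groups $PSL_2(\F_\ell)$ are pairwise non-isomorphic and $G^2$ is perfect, so the monodromy at level $m$ is all of $G^2$. Thus $\pi^{-1}C$ is irreducible. If $C$ is a line, then no $\kappa_\ell$ is zero, so $G_\kappa$ maps onto each factor $G$. This proves transitivity.

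If there are $t$ components, then $s$ has at most $kdr^2/t$ zeros on one of them. By \eqref{index}, each point being counted has at least $r^2/(tm^3)$ good lifts on that component.
\end{proof}

The use of a graph in part (b) below goes back to Masser and W\"ustholz \cite{MW}.

\begin{lem}\label{monodromy}
\begin{enumerate}
\item[(a)] If $C$ is rational and not a line, all primes above an absolute constant are suitable.
\item[(b)] Let $\eps>0$, let $B$ be large in terms of $\eps$, and let $C$ be controlled. Then for each $P\in Z(C;B)$, at most $O_\eps(1)$ primes $\ell\ge B^\eps$ are unsuitable.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose first that $C$ is not a line, and let $K$ be its field of definition. Let $\mathcal E,\mathcal E'$ be the two pullbacks to $C$ of the elliptic curve with invariant $j$ used in Proposition \ref{auxK}. All automorphisms of $PSL_2(\F_\ell)$ come from $PGL_2(\F_\ell)$. So by Goursat's lemma an unsuitable prime $\ell\ge17$ is of one of two kinds:
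\begin{enumerate}
\item[(i)] the monodromy is not surjective on one of the factors;
\item[(ii)] there is an isomorphism $\alpha\colon\mathcal E[\ell]\to\mathcal E'[\ell]$, unique up to scalars, that commutes with the geometric monodromy up to scalars.
\end{enumerate}
In case (ii), uniqueness shows that the whole Galois group of $K(C)$ multiplies $\alpha$ by scalars. The Weil pairing shows that these scalars are $\pm1$.

For (a) we argue as in \cite{Fu23}. Case (i) is impossible, because the quotient of $X(\ell)$ by a proper subgroup has positive genus for $\ell\ge17$ \cite{CH}. In case (ii), $\alpha$ is defined on a cover of $C$ of degree at most two, and Theorem \ref{BT} bounds $\ell$.

For (b), note that a proper subgroup of $PSL_2(\F_\ell)$ has index at least $\ell$. The monodromy of each factor has index at most $d$ at every level. So the primes of kind (i) have product at most $d^2$.

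To treat kind (ii), we find a non-isogenous point of $C$. The finite points of $C$ with $j\in\{1,\dots,T\}$ have degree $B^{O(1)}$ and logarithmic height at most $B^{O(1)}\log T$. By Theorem \ref{GR}(a) and B\'ezout's theorem, at most $B^{O(1)}(\log T)^4$ of them are isogenous pairs. Taking $T=B^{O(1)}$ large enough, we obtain a smooth unramified point $(E,E')$ of $C$, of degree and logarithmic height $B^{O(1)}$, with $E$ and $E'$ not isogenous.

Let $m$ be a product of $t$ distinct primes of kind (ii). Specialization gives an isomorphism $E[m]\to E'[m]$ over a field of degree at most $2^tB^{O(1)}$. Let $A'$ be the quotient of $A=E\times E'$ by its graph. Theorem \ref{GR}(b) gives an isogeny $A'\to A$ of degree $(2^tB)^{O(1)}$. The composite $A\to A'\to A$ preserves both factors and kills the graph, so it kills $A[m]$. Therefore $m^2\le(2^tB)^{O(1)}$. If all $t$ primes are at least $B^\eps$, then $t=O_\eps(1)$.

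Finally let $C$ be a controlled line, say $j=j_0$, and let $J$ be the set of second coordinates of $Z(C;B)$. Then $J\times J\subset\Sigma(B^2)$. By Proposition \ref{aux} with $n=2$, the set $\Sigma(B^2)$ lies on a curve of degree $B^{O(1)}$. Hence $|J|\le B^{O(1)}$. Since $J$ is Galois stable over $\Q(j_0)$, each $P\in Z(C;B)$ has degree $B^{O(1)}$. Theorem \ref{GR}(a) gives $N(P)\le B^{O(1)}$, and (b) follows.
\end{proof}

\begin{cor}\label{curve}
If each point of $Z(C;B)$ has at most $t$ unsuitable primes $\ell\ge B^{1/6}$, then
\[|Z(C;B)|\lesssim_t d^2B^{1/2}\log B.\]
For large $B$, this bound holds with an absolute constant for every controlled non-modular curve, including the branch lines.
\end{cor}
\begin{proof}
At most $4d$ points of $Z(C;B)$ are ramified. Every other point has a suitable prime among the first $t+1$ primes above $c(1)B^{1/6}$. For each of these primes and each of the three types, apply Proposition \ref{aux} with $n=1$ and then Lemma \ref{zeros}.

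The second statement follows from Lemma \ref{monodromy}(b). For a branch line, first replace $0$ or $1728$ by the isogenous value $54000$ or $287496$. This multiplies heights by a bounded factor.
\end{proof}

\section{Proof of the Main Theorems}

\subsection{Proof of Theorem \ref{structure}(a)}
Fix an integer $w>1/\eps$. In this proof, constants may depend on $w$. Put $T=(c(w)B^{1/4})^{1/w}$, and let $t$ be the bound of Lemma \ref{monodromy}(b) for primes above $B^{1/(4w)}$. Choose distinct primes $\ell_1,\dots,\ell_{(t+1)w}$ in $[T,2T]$, and put
\[m_i=\ell_{i+1}\cdots\ell_{i+w}\asymp B^{1/4}\qquad(0\le i\le tw).\]
By Corollary \ref{curve} we may ignore the ramified points. There are boundedly many types at level $\prod\ell_i$, so we may restrict to points $P$ of one type $\kappa$. Choose a good lift of each $P$ at that level. Its images at lower levels are also good.

\textbf{Step 1: a divisor at each level.} At level $m_i$, consider the linear system of all $s\in V_k$ that vanish at the good points above $\Sigma(B)$, where $k\asymp\log B$ is as in Proposition \ref{aux}. It is nonempty. Let $\cD_i$ be its fixed part. Then $\cD_i$ is $G_\kappa$-stable and
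\begin{equation}\label{degD}
\cD_i\cdot L\le2kr^2 .
\end{equation}
At most $(kL)^2=2k^2r^2$ base points lie outside $\cD_i$. By \eqref{index}, after discarding $O(B^{3/4}\log^2B)$ points $P$ we may assume that the chosen lifts lie on $\cD_i$ for every $i$.

\textbf{Step 2: comparison of neighboring levels.} At the level $m=\operatorname{lcm}(m_i,m_{i+1})\lesssim TB^{1/4}$, let $\cD$ be the reduced union of the preimages of $\cD_i$ and $\cD_{i+1}$. It is $G_\kappa$-stable, and $\cD\cdot L\lesssim r^2\log B$. The Hodge index theorem gives $\cD^2\lesssim r^2\log^2B$.

The canonical class $\mathcal K$ of $X(m)^2$ is numerically $\lambda L$ with $0\le\lambda<1$, and $\cD$ has at most $\cD\cdot L$ components. By adjunction, the number of singular points of $\cD$ is at most
\[\tfrac12\cD\cdot(\cD+\mathcal K)+\cD\cdot L\lesssim r^2\log^2B.\]
We discard the points $P$ whose lift is one of these. By \eqref{index} there are $O(T^3B^{3/4}\log^2B)=O(B^{3/4+\eps})$ of them.

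For a remaining $P$, the preimages of $\cD_i$ and $\cD_{i+1}$ have the same smooth germ at the lift. All the covers are \'etale above $P$. So the divisors $\cD_i$ all define a single germ at $P$, which lies on a single irreducible curve $C_P\subset X(1)^2$. Thus every $\cD_i$ has a component above $C_P$. By Corollary \ref{norm}, $C_P$ is controlled.

\textbf{Step 3: non-modular curves.} Suppose that $C_P$ is not modular. The levels $m_0,m_w,\dots,m_{tw}$ are pairwise coprime, so one of them, say $m_i$, has only prime factors suitable for $P$. By Lemma \ref{zeros}, $\cD_i$ contains all of $\pi^{-1}C_P$. By \eqref{degD}, the curves with this property have total degree $O(\log B)$. By Corollary \ref{curve} they carry $O(B^{1/2}\log^3B)$ points of $\Sigma(B)$.

\textbf{Step 4: modular curves.} The part of $\cD_0$ above a modular curve $C_P$ has degree at least $|G_\kappa|$ over $C_P$. By \eqref{index} and \eqref{degD}, the levels $N$ of these curves satisfy $\sum\psi(N)\le km_0^3\lesssim B^{3/4}\log B$. By Proposition \ref{modular}, those with $N\ge B^{1/3+\eps}$ carry $O(B^{3/4}\log^2B)$ points of $\Sigma(B)$. All other points have $N(P)\le B^{1/3+\eps}$. \qed

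\medskip
The exceptional set in part (a) is Galois stable, so its points have degree $O_\eps(B^{3/4+\eps})$. Theorem \ref{GR}(a) then gives, for every isogenous pair,
\begin{equation}\label{isog}
N(P)\lesssim_\eps H(P)^{3/2+\eps}.
\end{equation}

\subsection{Proof of Theorem \ref{structure}(b)}
Let $\mathcal L$ be the pullback of $\cO(1,1)$ to $X_0(N)$. It has degree $2N+2$. Give it the standard metrics at finite places, and at infinity the Petersson metric
\[\|1\|=|\Delta(\tau)\Delta(N\tau)|\,N^6(\im\tau)^{12}.\]
Its curvature form $\mu$ is a fixed multiple of the hyperbolic area form. The resulting height on $Y_0(N)$ is $h=12(h_F(E)+h_F(E'))+\text{const}$. By \eqref{fd}, $h=\log H+O(\log\log3H)$. We raise the height of the few low points and then apply Theorem \ref{Zhang}. We may assume that $\eps$ is small.

\textbf{Step 1: the low points.} Put $h_0=(3-2\eps)\log N$. Let $\mathcal S$ be the set of points of $Y_0(N)$ with $t_P:=h_0-h(P)\ge0$. Given $t\ge0$, choose a prime $p\ne N$ with $p\asymp N^{\eps/12}e^{t/12}$. The points with $t_P\ge t$, and their neighbors in the graph of $p$-isogenies on $Y_0(N)$, have $h\le(3-\eps)\log N+O(1)$. By Proposition \ref{modular} there are $O(N\log N)$ of them.

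Each component of this graph is a tree or, in the CM case, a volcano. So it has at most one cycle, and every vertex has at least $(p-1)/3$ distinct neighbors. Counting edges shows that any $s$ vertices, together with their neighbors, number at least $(p-1)s/6$. Hence
\[\#\{P:t_P\ge t\}\lesssim N^{1-\eps/12}e^{-t/12}\log N.\]
Since $t_P\lesssim\log N$, it follows that for large $N$
\begin{equation}\label{low}
\sum_{P\in\mathcal S}e^{t_P/12}\le N.
\end{equation}

\textbf{Step 2: a new metric.} Let $\rho$ denote hyperbolic distance. Define $f(\tau)$ as the maximum of $0$ and of all the functions
\[t_P-24\log\cosh\tfrac12\rho(\tau,\tau_P),\qquad12\log(N^{3/4}\im\gamma\tau).\]
Here $\tau_P$ runs over the points of the upper half plane above $P\in\mathcal S$, and $\gamma$ runs over the group generated by $\Gamma_0(N)$ and the Fricke involution. The maximum is locally finite, and $f$ descends to $Y_0(N)$.

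Each displayed function is $12\log\im\tau$ plus a harmonic function. So the metric $\|\cdot\|e^{-f}$ is semipositive. It extends continuously to the two cusps, where the section $jj'$ has norm $N^{-3}$. Let $\overline{\mathcal L}$ be the resulting adelic line bundle. Its height is at least $h$ on $Y_0(N)$, at least $h_0$ on the Galois stable set $\mathcal S$, and equal to $3\log N$ at the cusps. Thus $\mu_2\ge h_0$.

Integrating the positive part of each displayed function and using \eqref{low}, we get
\[\int f\,\mu\lesssim\sum_{P\in\mathcal S}e^{t_P/12}+N^{3/4}\lesssim N.\]

\textbf{Step 3: the self-intersection.} We compute $\overline{\mathcal L}^2$ with the section $s=jj'$, which has no vertical zeros on the integral model $\Phi_N=0$. Put $g=-\log\|s\|$ for the Petersson metric, so that $dd^cg=\mu-\delta_{\dv s}$. Green's formula gives
\begin{align*}
\overline{\mathcal L}^2&=h(\dv s)+f(\dv s)+\int(g+f)(\mu+dd^cf)\\
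&\le h(\dv s)+\int g\,\mu+2\int f\,\mu .
\end{align*}
There are no boundary terms, since at height $y$ in a cusp $f$ and $g$ are $O(\log y)$ with derivatives $O(1/y)$.

Each point of $\dv s$ has $j=0$ or $j'=0$, so it satisfies $h\le6\log N+O(1)$. The function $g$ is a sum of two pullbacks of an integrable function on $Y(1)$, so $\int g\,\mu=O(N)$. Hence $\overline{\mathcal L}^2/\deg\mathcal L\le6\log N+O(1)$, and Theorem \ref{Zhang} gives
\[\mu_1\le(3+2\eps)\log N+O(1).\]
So infinitely many points have $H\le N^{3+3\eps}$. It remains to replace $\eps$ by $\eps/3$. \qed

\subsection{Proof of Theorem \ref{main}}
We may assume that $\eps<1/20$ and that $B$ is large. Let $\Sigma^*$ be the exceptional set of Theorem \ref{structure}(a). By B\'ezout's theorem, $O(dB^{2/3+2\eps})$ points of $Z(C;B)$ lie outside $\Sigma^*$. If $d\ge B^{1/12}$, then $|\Sigma^*|\lesssim_\eps dB^{2/3+\eps}$ and the upper bound follows.

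It remains to treat the case $d<B^{1/12}$ and $|C\cap\Sigma^*|>dB^{2/3}$. Every Galois conjugate of $C$ contains equally many points of $\Sigma^*$, and two distinct conjugates share at most $d^2$ points. If there were $t=\lceil B^{1/6}\rceil$ distinct conjugates, then
\[|\Sigma^*|\ge tdB^{2/3}-t^2d^2\gtrsim B^{5/6},\]
which is false. So $C$ is defined over a field of degree less than $t$.

Also, $C$ contains more than $d^2$ points of height at most $B$, so it is the only curve of its bidegree through them. Cramer's rule bounds the logarithmic height of its equation by $B$. Thus $C$ is controlled, and Corollary \ref{curve} gives $|Z(C;B)|\lesssim d^2B^{1/2}\log B\lesssim dB^{2/3}$.

For the converse, let $T=B^{1/3-\eps/4}$. Let $\Phi$ be the product of the $\Phi_N$ over the primes $N\in[T/2,T]$. It has bidegree $(e,e)$ with $e\gtrsim T^2/\log T$. Let $a\ge e$ be any integer. By Theorem \ref{structure}(b) we can choose $aN$ points of $\Sigma(B)$ on each curve $\Phi_N=0$, all distinct.

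The $(a+1)(N+1)$ functions $j^sj'^{s'}$ with $s\le a$ and $s'\le N$ are independent modulo $\Phi_N$. So some combination $F_N$ of them vanishes at the $aN$ chosen points and is prime to $\Phi_N$. Then $F_0=\sum_NF_N\Phi/\Phi_N$ vanishes at all the chosen points and is prime to $\Phi$.

Consider the linear system of bidegree $(a+e,a+e)$ spanned by $F_0$ and the multiples of $\Phi$. It has no fixed component and defines a birational map. By Bertini's theorem its general member $C$ is irreducible, and it is not one of the finitely many modular curves of that bidegree. It has degree $d\le4a$ and contains at least $ae/2\ge dB^{2/3-\eps}$ points of $\Sigma(B)$. \qed

\subsection{Proof of Theorem \ref{rational}}
Part (a) follows from Corollary \ref{curve}. Its hypothesis holds by Lemma \ref{monodromy}(a) if $C$ is not a line, and by \eqref{isog} if it is.

For (b), we may assume that $\iota$ is nonconstant. If it has degree $e$ onto its image $C$, then $C$ has degree $d/e$. So it suffices to prove the first bound for the $K$-points of $Z(C;B)$, with $d=\deg C$. There are $O_K(1)$ CM points over $K$, and all other points are unramified.

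Each of these other points has $O_K(1)$ unsuitable primes above $(\log B)^{1/2}$. This follows from Lemma \ref{monodromy}(a), or from Theorem \ref{GR}(a) if $C$ is a line. Apply Proposition \ref{auxK} with $n=1$ and Lemma \ref{zeros} to boundedly many primes $\ell\asymp_K(\log B)^{1/2}$. This gives the bound $O_K(d^2(\log B)^{3/2})$.

For the bound $O_K(d(\log B)^3)$ we may now assume $d>20$. Apply Proposition \ref{auxK} with $n=2$, so that $k=10$, to a suitable prime $\ell\asymp_K\log B$. The irreducible curve $\pi^{-1}C$ has $L$-degree $dr^2>2kr^2$, so the auxiliary function does not vanish identically on it. Lemma \ref{zeros} gives $O(d\ell^3)$ points.

Finally, $\log H(\iota(t))\lesssim d\log B+\log H(\iota)$ whenever $H(t)\le B$. This yields the bound for $S(B)$. \qed

\begin{thebibliography}{EEHK09}
\bibitem[AD99]{AD} F. Amoroso and S. David, \emph{Le probl\`eme de Lehmer en dimension sup\'erieure}, J. Reine Angew. Math. 513 (1999), 145--179.
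\bibitem[BP89]{BP} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. 59 (1989), 337--357.
\bibitem[BT16]{BT} B. Bakker and J. Tsimerman, \emph{$p$-torsion monodromy representations of elliptic curves over geometric function fields}, Ann. of Math. 184 (2016), 709--744.
\bibitem[CH05]{CH} A. C. Cojocaru and C. Hall, \emph{Uniform results for Serre's theorem for elliptic curves}, Int. Math. Res. Not. (2005), 3065--3080.
\bibitem[Coh84]{Coh} P. Cohen, \emph{On the coefficients of the transformation polynomials for the elliptic modular function}, Math. Proc. Cambridge Philos. Soc. 95 (1984), 389--402.
\bibitem[Col84]{Col} R. Coleman, \emph{Hodge--Tate periods and $p$-adic abelian integrals}, Invent. Math. 78 (1984), 351--379.
\bibitem[EEHK09]{EEHK} J. Ellenberg, C. Elsholtz, C. Hall and E. Kowalski, \emph{Non-simple abelian varieties in a family: geometric and analytic approaches}, J. London Math. Soc. 80 (2009), 135--154.
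\bibitem[Far11]{Far} L. Fargues, \emph{La filtration canonique des points de torsion des groupes $p$-divisibles}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011), 905--961.
\bibitem[Fu23]{Fu23} Y. Fu, \emph{Families of isogenous elliptic curves ordered by height}, arXiv:2308.11122.
\bibitem[Fu24]{Fu24} Y. Fu, \emph{Non-simple abelian varieties in a family: arithmetic approaches}, arXiv:2412.11048.
\bibitem[GR14a]{GRa} \'E. Gaudron and G. R\'emond, \emph{Th\'eor\`eme des p\'eriodes et degr\'es minimaux d'isog\'enies}, Comment. Math. Helv. 89 (2014), 343--403.
\bibitem[GR14b]{GRb} \'E. Gaudron and G. R\'emond, \emph{Polarisations et isog\'enies}, Duke Math. J. 163 (2014), 2057--2108.
\bibitem[Hab10]{Hab} P. Habegger, \emph{Weakly bounded height on modular curves}, Acta Math. Vietnam. 35 (2010), 43--69.
\bibitem[HB02]{HB} D. R. Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. 155 (2002), 553--598.
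\bibitem[KM12]{KM} K. Khuri-Makdisi, \emph{Moduli interpretation of Eisenstein series}, Int. J. Number Theory 8 (2012), 715--748; arXiv:0903.1439.
\bibitem[Maz78]{Maz} B. Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. 44 (1978), 129--162.
\bibitem[MW93]{MW} D. Masser and G. W\"ustholz, \emph{Galois properties of division fields of elliptic curves}, Bull. London Math. Soc. 25 (1993), 247--254.
\bibitem[Sal23]{Sal} P. Salberger, \emph{Counting rational points on projective varieties}, Proc. London Math. Soc. 126 (2023).
\bibitem[SU99]{SU} L. Szpiro and E. Ullmo, \emph{Variation de la hauteur de Faltings dans une classe de $\Qb$-isog\'enie de courbe elliptique}, Duke Math. J. 97 (1999), 81--97.
\bibitem[Tur26]{Tur} G. C. Turcas, \emph{On Serre's uniformity question and the Bombieri--Lang conjecture}, arXiv:2612.13015.
\bibitem[Zha95]{Zha} S. Zhang, \emph{Small points and adelic metrics}, J. Algebraic Geom. 4 (1995), 281--300.
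\end{thebibliography}
\end{document}
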